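\documentclass[notitlepage,onecolumn,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\SP}{\mathrm{SP}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact dynamical scaling laws in three-state quantum walks and their universality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling laws at the detrapping point of the three-state quantum walk with coin parameter $\rho$. We prove that the participation ratio grows as $at/(b+\ln t)$, with $a=\pi^2\rho(1-\rho^2)$ and $b$ in closed form, and we compute the scaling functions around that point. The survival probability contains an oscillating term of leading order, so its single-parameter scaling holds only on average. We then show that the law $at^d/(b+\ln t)$ holds on $\mathbb{Z}^d$, for every $d$ and any number of coin states, under two nondegeneracy conditions on the bands. Here $a$ is given by an explicit integral, and $b$ is constant unless there is a four-wave resonance. The conditions are generic among walks without band crossings, and among all finite-range walks if $d\le2$. When a flat band is present, the crossover to trapping follows the universal curve $1/(1+\eta^4)$.
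\end{abstract}
\maketitle

\section{Introduction}

Interference makes a quantum walker \cite{aharonov} spread ballistically, and it can also stop the walker altogether. The simplest example is the three-state Grover walk \cite{inui}, where a flat band holds part of the wavepacket near the origin forever. This effect survives a one-parameter deformation of the coin \cite{stefanak2012}, and it disappears for one special coin state \cite{stefanak2014}.

Falc\~ao \textit{et al.} \cite{falcao} studied the neighborhood of this detrapping state. They proposed that the participation ratio grows there as $at/(b+\ln t)$, and they supported single-parameter scaling forms for the participation ratio and the survival probability by data collapse. For the Grover coin they quoted $a=3.798$ and $b=1.54$, but they gave no formulas for these constants or for the scaling functions. Their argument for the logarithm squares the weak-limit density \cite{grimmett} and cuts it off at a numerically located front. This discards the interference fringes, which contribute at leading order.

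Related logarithms are known for scalar waves on the line. De Toro Arias and Luck \cite{luck} found both constants for the continuous-time tight-binding chain, by means of an exact factorization of the phase for the cosine band; see also \cite{martin}. Szehr and Zarouf \cite{szehr} obtained the order of the corresponding $\ell^4$ norm for powers of a Blaschke factor. In random optics, caustics are known to make the second moment of the intensity diverge logarithmically \cite{berry,hannay}. For quantum walks, caustics were discussed in \cite{ahlbrecht}. The Airy form of the fronts of two-state walks was proved in \cite{sunada} and recently used to derive laws for extreme positions \cite{chen}.

In this work we first solve the scaling problem of \cite{falcao} for all values of the coin parameter, with error bounds. This confirms the proposed laws for the participation ratio and corrects the one for the survival probability. We then prove that the former are universal in a much wider sense: they hold for generic bands in every dimension. The proof replaces the exact factorization of \cite{luck} by a local one valid for any band, and it needs no classification of caustics. The main text states the results, and the Appendix proves them.

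\section{Model}

The three-state walk has coin basis $\ket L,\ket S,\ket R$. With the convention $\hat\psi(k)=\sum_xe^{-ikx}\psi(x)$, one step multiplies $\hat\psi(k)$ by
\begin{equation}
U(k)=\mathrm{diag}(e^{ik},1,e^{-ik})\,\big(2\ket{\sigma^+}\bra{\sigma^+}-1\big).
\label{U3}
\end{equation}
Here $0<\rho<1$, $s=\sqrt{1-\rho^2}$, $\ket\phi=(\ket L+\ket R)/\sqrt2$, and
\begin{equation}
\ket{\sigma^+}=\rho\ket S+s\ket\phi,\qquad \ket{\sigma^-}=-s\ket S+\rho\ket\phi .
\end{equation}
The Grover coin is $\rho=1/\sqrt3$. As in \cite{falcao}, the walker starts at $x=0$ with coin state
\begin{equation}
\cos\theta\ket S+\sin\theta\ket\phi=\cos\epsilon\ket{\sigma^-}-\sin\epsilon\ket{\sigma^+},\qquad \epsilon=\theta-\theta_c,
\label{init}
\end{equation}
where $\theta_c=\arccos(-s)$ is the detrapping angle. In terms of $P_x(t)=\|\psi(x,t)\|^2$, the survival probability and the participation ratio are
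\begin{equation}
\SP(t)=P_0(t),\qquad \PR(t)=\Big[\sum_xP_x(t)^2\Big]^{-1}.
\end{equation}

More generally, a finite-range translation-invariant walk on $\mathbb Z^d$ with $n$ coin states is a unitary $n\times n$ matrix $U(k)$ whose entries are trigonometric polynomials on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. We consider walks with analytic bands,
\begin{equation}
U(k)=\lambda_0\Pi_0(k)+\sum_{y\text{ over }k}e^{-i\omega(y)}\Pi(y).
\label{bands}
\end{equation}
A point $y$ stands for a momentum $k=k(y)$ together with a band label. Since bands may be permuted around the Brillouin zone, $y$ ranges over a finite covering $X$ of $\mathbb T^d$, on which we use $k$ as a local coordinate. The quasienergy $\omega$ is real analytic and defined modulo $2\pi$. The projectors in (\ref{bands}) are smooth and mutually orthogonal. The first term is a flat band with constant eigenvalue $\lambda_0$, and it may be absent.

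Write $v=\nabla\omega$ for the group velocity and $H$ for the Hessian matrix of $\omega$. We call the walk \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] If $\xi,\zeta$ are nonzero vectors in $\ker H(y)$, then $\nabla_y[\zeta\cdot H(y)\xi]\neq0$.
\item[(R2)] If $y\ne y'$ and $v(y)=v(y')$, then $\ker H(y)\cap\ker H(y')=\{0\}$. If in addition $k(y)=k(y')$, both kernels are $\{0\}$.
\end{itemize}
On the line, (R1) says that $\omega'''\ne0$ at inflection points. The first part of (R2) then says that different inflection points produce fronts with different velocities. The walk (\ref{U3}) is regular.

\section{Results}

We begin with the three-state walk exactly at the detrapping angle. Let $\gamma$ be Euler's constant and put $\ell=\operatorname{artanh}\rho$.

\begin{theorem}\label{t1}
At $\theta=\theta_c$, uniformly for $\rho$ in compact subsets of $(0,1)$,
\begin{equation}
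\frac1{\PR(t)}=\frac{b+\ln t}{at}+O(t^{-4/3}),
\label{law1}
\end{equation}
where
\begin{align}
a&=\pi^2\rho(1-\rho^2),\label{a}\\
b&=\gamma+\ln\frac{64\rho}{s}-\rho^2-\frac1{2\rho^2}+\Big[\frac{1-3\rho^2}{2\rho^3}-\rho(3-\rho^2)\Big]\ell .\label{b}
\end{align}
\end{theorem}

For the Grover coin these formulas read
\begin{equation}
a=\frac{2\pi^2}{3\sqrt3}\approx3.7988,\qquad
b=\gamma+\frac{11}2\ln2-\frac{11}6-\frac{4\ln(2+\sqrt3)}{3\sqrt3}\approx1.5424,
\end{equation}
which accounts for both numbers quoted in \cite{falcao}. By contrast, squaring the weak-limit density and cutting it off at distance $t^{1/3}$ from the fronts gives $3a/2$ in place of $a$.

Equation (\ref{a}) also explains the numerical finding of \cite{falcao} that delocalization is strongest near the Grover coin. The limit of $\PR\,\ln t/t$ is $\pi^2\rho(1-\rho^2)$, whose unique maximum lies exactly at $\rho=1/\sqrt3$.

We next move away from $\theta_c$.

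\begin{theorem}\label{t2}
Fix $\rho\in(0,1)$.

(i) Let $\vartheta_t=(\pi+2\arcsin\rho)t-\pi/4$. Uniformly for bounded $\eta=\epsilon t^{1/2}$,
\begin{equation}
t\,\SP=\frac{s}{\pi\rho}+\frac{\eta^2}{(1+s)^2}+\frac{2\eta}{1+s}\sqrt{\frac s{\pi\rho}}\,\sin\vartheta_t+O(t^{-1/2}).
\label{SP}
\end{equation}

(ii) Let $\tilde t=t/(b+\ln t)$. Uniformly for small $|\epsilon|$ and large $t$,
\begin{equation}
\PR=\tilde t\,g(\epsilon\tilde t^{\,1/4})\big[1+O(|\epsilon|+t^{-1/4})\big],\qquad g(\eta)=\frac a{1+a\Lambda\eta^4},
\label{g}
\end{equation}
where
\begin{equation}
\Lambda=\frac{1+s^2+s^3}{(1+s)^4(1+s^2)}.
\label{Lambda}
\end{equation}
\end{theorem}

The third term in (\ref{SP}) is the interference between the trapped and the spreading waves. The increment of $\vartheta_t$ lies strictly between $\pi$ and $2\pi$, so $\sin\vartheta_t$ has mean zero and does not converge. Hence $t\,\SP$ has no limit at any fixed $\eta\ne0$. The form $\SP=t^{-1}f(\eta)$ of \cite{falcao} holds after averaging over $t$ at fixed $\eta$, with $f(\eta)=s/(\pi\rho)+\eta^2/(1+s)^2$. The oscillation is relatively small for $|\eta|\ll1$ and for $|\eta|\gg1$. At $|\eta|=(1+s)\sqrt{s/(\pi\rho)}$, however, its amplitude equals $f(\eta)$.

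We now turn to arbitrary dimension. For a finitely supported initial state $\psi_0$, let $\Psi(y)=\Pi(y)\hat\psi_0(k)$ and $w(y)=\|\Psi(y)\|^2$. The spreading part of the wavepacket is
\begin{equation}
u(x,t)=(2\pi)^{-d}\int_X\Psi(y)\,e^{ik\cdot x-it\omega(y)}\,dy .
\label{u}
\end{equation}
Define
\begin{equation}
A=(2\pi)^{-2d}\int_X\int_{S^{d-1}}w(y)^2\,\delta\big(H(y)\xi\big)\,d\xi\,dy,
\label{A}
\end{equation}
where $\delta$ is the Dirac function on $\mathbb R^d$ and $d\xi$ is surface measure (counting measure if $d=1$). Under (R1), $\delta(H\xi)$ is a finite positive measure, and $A>0$ exactly when $w$ is nonzero at some point where $\det H=0$. On the line,
\begin{equation}
A=\frac1{2\pi^2}\sum_{y:\ \omega''(y)=0}\frac{w(y)^2}{|\omega'''(y)|}.
\label{A1}
\end{equation}
By a \emph{resonance} we mean a $d$-dimensional manifold of quadruples $(y_1,\dots,y_4)$, each having four equal velocities, such that $k_1-k_2+k_3-k_4=0$ and $\omega_1-\omega_2+\omega_3-\omega_4\ne0$ modulo $2\pi$.

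\begin{theorem}\label{t3}
Consider a regular walk on $\mathbb Z^d$, $d\ge1$.

(i) For every finitely supported initial state,
\begin{equation}
Q(t):=\sum_x\|u(x,t)\|^4=t^{-d}\big[A\ln t+B(t)+o(1)\big].
\label{Q}
\end{equation}
Here $B(t)$ is a finite trigonometric sum, and it is constant if there is no resonance. In particular, if $\Pi_0\psi_0=0$ and $A>0$, then
\begin{equation}
\PR(t)=\frac{a\,t^d}{b+\ln t+o(1)},\qquad a=\frac1A,\quad b=\frac{B(t)}A .
\label{lawd}
\end{equation}

(ii) Let $\psi_0=\cos\epsilon\,\psi_\parallel+\sin\epsilon\,\psi_\perp$, with $\psi_\parallel,\psi_\perp$ orthonormal and finitely supported. Suppose that $\Pi_0\psi_\parallel=0$, that $\psi_\parallel$ has $A>0$, and that $h=\Pi_0\psi_\perp\ne0$. Let $a,b$ belong to $\psi_\parallel$, and put $\tilde t=t^d/(b+\ln t)$ and $\Lambda=\sum_x\|h(x)\|^4$. Then, uniformly for small $|\epsilon|$ and large $t$,
\begin{equation}
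\PR=\frac{a\tilde t}{1+a\Lambda\epsilon^4\tilde t}\,\big[1+O\big(|\epsilon|+(\ln t)^{-1/4}\big)\big].
\label{gd}
\end{equation}
\end{theorem}

After both axes are rescaled, the crossover is therefore $1/(1+\eta^4)$, whatever the dimension, the coin, or the range of the steps. Its width in the mixing angle is of order $(t^{-d}\ln t)^{1/4}$.

The Hadamard walk gives a simple illustration of (i). After the occupied sublattice is relabeled, $U(k)=\mathrm{diag}(1,e^{-ik})C_H$, with $C_H$ the Hadamard matrix. Then $\omega=k/2-\arcsin[\sin(k/2)/\sqrt2]$ on $X=\mathbb R/4\pi\mathbb Z$. The inflection points $k=0,2\pi$ are the unique extrema of $v$, and $|\omega'''|=1/(16\sqrt2)$ there, so the walk is regular. A coin state $\psi_c$ at the origin gives them the weights $(1\pm\langle C_H\rangle)/2$, where $\langle C_H\rangle=\bra{\psi_c}C_H\ket{\psi_c}$. Thus
\begin{equation}
\PR(t)\sim\frac{\pi^2}{4\sqrt2\,(1+\langle C_H\rangle^2)}\,\frac t{\ln t}.
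\end{equation}
This proves, with its prefactor, the law that \cite{falcao} proposed as the explanation of the sublinear growth seen in \cite{omanakuttan}.

Some nondegeneracy is necessary in Theorem \ref{t3}. For instance, $d$ independent copies of (\ref{U3}) at $\theta_c$ have $\PR\sim(at/\ln t)^d$. Our last result shows that such cases are exceptional. Call a walk \emph{simple} if $U(k)$ has $n$ distinct eigenvalues for every $k$, and measure the distance between walks by the $C^3$ norm on $\mathbb T^d$. The range of a walk is finite but not fixed in advance.

\begin{theorem}\label{t4}
Let $d\ge1$ and $n\ge2$. Among simple finite-range walks, those that are regular and have no flat band form an open dense set. For $d\le2$ this set is open and dense among all finite-range walks. For every regular walk, $A>0$ for all coin states at the origin outside a proper linear subspace.
\end{theorem}

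Regular three-state walks with trapping also exist in every dimension. The approximation used to prove Theorem \ref{t4} preserves $\det U$, so there are regular two-state walks on $\mathbb Z^d$ with determinant one and no flat band. Let such a walk act on the symmetric square of $\mathbb C^2$, as in the spin-1 construction of \cite{miyazaki}. The result has a flat band at $1$ and dispersion $2\omega$, so it is again regular.

\section{Concluding remarks}

We have obtained the constants and the scaling functions of the three-state walk at its detrapping point. The formulas identify the Grover coin as the asymptotically best spreader of the family. They also show that the survival probability depends on a phase as well as on the scaling variable.

The logarithm in the participation ratio is a property of generic bands. It appears to the first power in every dimension, although the caustics become more singular as $d$ grows. Its coefficient depends only on the points where the Hessian of the dispersion is degenerate.

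Walks with conical band crossings are not covered. They include the two-dimensional Grover walk and, for $d\ge3$, walks whose crossings are stable under perturbation. Finding the contribution of such points is a natural next problem.

\section*{Appendix}

We use the stationary phase theorem with smooth parameters \cite{hormander} and van der Corput's lemma \cite{stein} in their standard forms. The letter $C$ denotes constants independent of $t$ and $\epsilon$.

\subsection*{1. Proof of Theorem \ref{t1}}

\emph{Bands.} Put $\kappa=k/2$, $\beta=\arcsin(\rho\sin\kappa)$, $c=\cos\beta$ and $\Omega(k)=2\beta$. Then
\begin{equation}
\nu:=\Omega'=\frac{\rho\cos\kappa}c,\qquad 1-\nu^2=\frac{s^2}{c^2},\qquad \Omega''=-\frac{\rho s^2\sin\kappa}{2c^3}.
\label{nu}
\end{equation}
Substitution in (\ref{U3}) shows that the unit vectors
\begin{equation}
e_0(k)=\frac1c\Big(\frac{se^{i\kappa}}{\sqrt2},\ \rho\cos\kappa,\ \frac{se^{-i\kappa}}{\sqrt2}\Big)^T,\qquad
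e(k)=\Big(\frac{1-\nu}2e^{i\kappa},\ \frac s{\sqrt2\,c},\ -\frac{1+\nu}2e^{-i\kappa}\Big)^T
\end{equation}
have eigenvalues $1$ and $-e^{-i\Omega}$. Together with $e(k+2\pi)$ they form an orthonormal basis. Thus $X=\mathbb R/4\pi\mathbb Z$ and $\omega=\pi+\Omega$. The inflection points are $k=0,2\pi$. They have $|\Omega'''|=\rho s^2/4$ and are the only points with velocity $\pm\rho$, so the walk is regular. The overlaps we need are
\begin{equation}
\langle e_0,\sigma^-\rangle=0,\qquad\langle e,\sigma^-\rangle=-\frac{e^{i\beta}}{\sqrt2},\qquad\langle e_0,\sigma^+\rangle=\frac{\cos\kappa}c .
\label{overlaps}
\end{equation}
At $\theta_c$ we therefore have $\Psi(k)=-e^{i\beta}e(k)/\sqrt2$ and $w=1/2$.

\emph{Fourier transform of $P_x$.} Define $\Delta(k,p)=\Omega(k+p/2)-\Omega(k-p/2)$ and
\begin{equation}
K(p)=\frac1{2\pi}\int_0^{4\pi}\langle\Psi(k-p/2),\Psi(k+p/2)\rangle\,e^{-it\Delta(k,p)}\,dk .
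\end{equation}
Then $\sum_xP_xe^{-ipx}=K(p)+K(p-2\pi)$ and $K(-p)=\overline{K(p)}$. Parseval's identity gives
\begin{equation}
\frac1{\PR}=\frac1\pi\int_0^{2\pi}|K(p)|^2dp+\frac2\pi\,\mathrm{Re}\int_0^\pi K(p)K(2\pi-p)\,dp .
\label{parseval}
\end{equation}

As a function of $\cos\kappa$, the velocity $\nu$ has a strictly positive derivative. Hence $\partial_k\Delta$ equals $-\sin(k/2)\sin(p/4)$ times a smooth positive function. The phase $\Delta/p$ thus has only the critical points $k=0,2\pi$, and they are uniformly nondegenerate for $0\le p\le2\pi$.

In the formulas for these two points, $\kappa=p/4$, and $\beta,c,\nu$ are evaluated at this $\kappa$. We have $\Delta=\pm2\Omega(p/2)$ and $\partial_k^2\Delta=\mp\rho s^2\sin\kappa/c^3$, and the amplitude is
\begin{equation}
\tfrac12e^{\pm2i\beta}(\cos\kappa\mp i\nu\sin\kappa)^2=\frac{\cos^2\kappa}{2c^2}.
\end{equation}
Stationary phase with large parameter $tp$ yields, uniformly for $1/t\le p\le2\pi$,
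\begin{equation}
K(p)=\frac{M(p)}{\sqrt t}\cos\Big(2t\Omega(p/2)-\frac\pi4\Big)+O\big((tp)^{-3/2}\big),\qquad
M(p)^2=\frac\pi{2a}\,\frac{\cos^4\kappa}{c\sin\kappa},
\label{Ksp}
\end{equation}
with $a$ as in (\ref{a}). In particular, $|K(p)|\le C(tp)^{-1/2}$ on $(0,2\pi]$. We split the integrals in (\ref{parseval}) at $p_0=t^{-2/3}$.

\emph{The second integral.} The range $p<p_0$ contributes $O(t^{-1}p_0^{1/2})=O(t^{-4/3})$. On $p>p_0$, the error terms in (\ref{Ksp}) contribute $O(t^{-5/3})$. The product of the main terms has amplitude $M(p)M(2\pi-p)/t$, whose numerator has bounded variation on $[0,\pi]$. Its phases are $2t[\Omega(p/2)\pm\Omega(\pi-p/2)]$. By (\ref{nu}), the bracket has a nonvanishing second derivative on $[0,\pi]$ for the upper sign, and a nonvanishing first derivative for the lower sign. Van der Corput's lemma bounds this contribution by $O(t^{-3/2})$. The whole second integral is therefore $O(t^{-4/3})$.

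\emph{The first integral, $p>p_0$.} We square (\ref{Ksp}). The oscillating part of $t|K|^2$ is $\frac12M^2\sin(4t\Omega(p/2))$. Since $M^2/\nu\propto\cos^3\kappa/\sin\kappa$ is decreasing, one integration by parts bounds its integral by $C/(tp_0)$. The error terms obey the same bound. Therefore
\begin{align}
\frac t\pi\int_{p_0}^{2\pi}|K|^2dp&=\frac1a\int_{p_0/4}^{\pi/2}\frac{\cos^4\kappa}{c\sin\kappa}\,d\kappa+O(t^{-1/3})\nonumber\\
&=\frac1a\Big[\ln\frac8{sp_0}-\frac1{2\rho^2}+\frac{1-3\rho^2}{2\rho^3}\,\ell\Big]+O(t^{-1/3}).
\label{outer}
\end{align}
For the last step put $z=\cos\kappa$, so that $c^2=s^2+\rho^2z^2$. Then use $z^4/(1-z^2)=1/(1-z^2)-1-z^2$ and
\begin{equation}
\int\frac{dz}{(1-z^2)c}=\operatorname{artanh}\frac zc,\qquad\int_0^1\frac{dz}c=\frac\ell\rho,\qquad\int_0^1\frac{z^2dz}c=\frac1{2\rho^2}-\frac{s^2\ell}{2\rho^3}.
\end{equation}

\emph{The first integral, $p<p_0$.} Here $\Delta=p\,\nu(k)+O(p^3)$ and $tp^3\le p$, while the amplitude is $\frac12+O(p)$. Thus $K(p)=\hat\mu(tp)+O(p)$, where $\hat\mu$ is the Fourier transform of the velocity density \cite{stefanak2014}
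\begin{equation}
\mu(\nu)=\frac1{2\pi|\Omega''|}=\frac s{\pi(1-\nu^2)\sqrt{\rho^2-\nu^2}},\qquad|\nu|<\rho .
\end{equation}
Compare it with $\mu_0=1/(\pi s\sqrt{\rho^2-\nu^2})$, for which $\hat\mu_0(z)=J_0(\rho z)/s$. The difference $\mu-\mu_0=-\sqrt{\rho^2-\nu^2}/[\pi s(1-\nu^2)]$ has Fourier transform $O(z^{-3/2})$. Hence $\hat\mu^2-\hat\mu_0^2=O(z^{-2})$, and Parseval's identity for the pair $\mu\pm\mu_0$ gives
\begin{equation}
\frac1\pi\int_0^\infty(\hat\mu^2-\hat\mu_0^2)\,dz=-\frac1{\pi^2s^2}\int_{-\rho}^\rho\frac{s^2+1-\nu^2}{(1-\nu^2)^2}\,d\nu=-\frac{\rho^2+\rho(3-\rho^2)\ell}a .
\end{equation}
We also have $\pi\int_0^ZJ_0(z)^2dz=\ln(8Z)+\gamma+O(1/Z)$. The form of this expansion follows from the asymptotics of $J_0$. Its constant is read off from the Weber--Schafheitlin integral \cite{watson} as $\lambda\downarrow0$:
\begin{equation}
\int_0^\infty J_0(z)^2z^{-\lambda}dz=\frac{\Gamma(\lambda)\Gamma(\frac{1-\lambda}2)}{2^\lambda\Gamma(\frac{1+\lambda}2)^3}=\frac1\pi\Big[\frac1\lambda+\gamma+3\ln2+O(\lambda)\Big].
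\end{equation}
Consequently
\begin{equation}
\frac t\pi\int_0^{p_0}|K|^2dp=\frac1a\big[\ln(8\rho tp_0)+\gamma-\rho^2-\rho(3-\rho^2)\ell\big]+O(t^{-1/3}).
\label{inner}
\end{equation}
Adding (\ref{outer}) and (\ref{inner}) cancels $p_0$ and proves (\ref{law1})--(\ref{b}). All the estimates are locally uniform in $\rho$. \hfill$\square$

\subsection*{2. Proof of Theorem \ref{t3}}

Condition (R1) says precisely that $0$ is a regular value of the map $(y,\xi)\mapsto H(y)\xi$ on $X\times S^{d-1}$. Indeed, at a zero of this map, a vector $\zeta$ is orthogonal to the range of the differential exactly when $H\zeta=0$ and $\nabla_y(\zeta\cdot H\xi)=0$. The zero set is thus a compact manifold on which $\delta(H\xi)$ is a smooth positive measure. This justifies the remarks after (\ref{A}).

\begin{lemma}\label{lem}
Let $m$ range over a compact manifold with a smooth measure, and let $q\in\mathbb R^d$. Let $W(q,m,r)\in\mathbb R^d$ be smooth, with $0$ a regular value of $W(0,\cdot,0)$. Then there is $r_0>0$ such that, for every smooth $G(q,m,r)$ vanishing for $|q|\ge r_0$,
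\begin{equation}
\iint Ge^{iTq\cdot W}dq\,dm=\Big(\frac{2\pi}T\Big)^d\Big[\int G(0,m,r)\,\delta\big(W(0,m,r)\big)\,dm+O(T^{-1})\Big],
\end{equation}
uniformly for $0\le r\le r_0$ and $T\ge1$. The integral on the right is smooth in $r$.
\end{lemma}

\emph{Proof.} Use a partition of unity in $m$. Near a point where $W(0,m,0)\ne0$, the gradient $\nabla_q(q\cdot W)$ does not vanish for small $q$ and $r$, so the integral decays faster than any power of $T$. Near a zero, for each small $q$ and $r$, take $z=W$ as $d$ of the coordinates of $m$ and integrate out the others. This leaves $\iint G_1(q,z)e^{iTq\cdot z}dq\,dz$, with $G_1$ compactly supported and smooth in $q,z,r$. Integrate over $z$, rescale $q$ by $T$, and apply Fourier inversion. The result is $(2\pi/T)^d[G_1(0,0)+O(1/T)]$. \hfill$\square$

\medskip
Summing the fourth power of (\ref{u}) over $x$ gives
\begin{equation}
Q(t)=(2\pi)^{-3d}\int_{\mathcal M}\langle\Psi_1,\Psi_2\rangle\langle\Psi_3,\Psi_4\rangle\,e^{it\Phi}\,dk_1dk_2dk_4,\qquad\Phi=\omega_1-\omega_2+\omega_3-\omega_4 .
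\label{four}
\end{equation}
Here $\mathcal M\subset X^4$ is the compact $3d$-dimensional manifold on which $k_1-k_2+k_3-k_4=0$ modulo $2\pi$. A subscript $j$ means evaluation at $y_j$.

\emph{Near the diagonal.} Near $y_1=y_2=y_3=y_4$, write the quadruple as $(y,\,y+p,\,y+p+q,\,y+q)$, and put $p=r\xi$ with $|\xi|=1$. The phase factorizes:
\begin{equation}
\Phi=r\,q\cdot W,\qquad W=\int_0^1\!\!\int_0^1H(y+\tau r\xi+\tau'q)\,\xi\,d\tau\,d\tau' .
\end{equation}
At $q=0$, $r=0$ we have $W=H(y)\xi$. So Lemma \ref{lem} applies with $m=(y,\xi)$ and $T=tr$, and we may take $r_0<1$.

Choose a smooth cutoff $\chi$ equal to $1$ on $[0,r_0/2]$ and to $0$ beyond $r_0$. Let $Q_0$ be (\ref{four}) with the factor $\chi(|p|)\chi(|q|)$ inserted. Then
\begin{align}
t^dQ_0&=\int_0^{r_0}\chi(r)\,S(r,tr)\,\frac{dr}r,\label{Q0}\\
S(r,T)&=\frac{T^d}{(2\pi)^{3d}}\int\chi(|q|)\,\langle\Psi_1,\Psi_2\rangle\langle\Psi_3,\Psi_4\rangle\,e^{iTq\cdot W}dq\,dy\,d\xi .
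\end{align}
The function $S$ is continuous, and it is $O(T^d)$ for $T\le1$. For $T\ge1$ the lemma gives $S=\mathcal A(r)+O(1/T)$, with $\mathcal A$ smooth and $\mathcal A(0)=A$. Splitting (\ref{Q0}) at $r=1/t$, we obtain
\begin{equation}
t^dQ_0=\int_{1/t}^{r_0}\chi(r)\mathcal A(r)\frac{dr}r+\int_0^1S(T/t,T)\frac{dT}T+\int_1^{tr_0}\chi(T/t)\big[S(T/t,T)-\mathcal A(T/t)\big]\frac{dT}T .
\end{equation}
The first term is $A\ln t+\mathrm{const}+o(1)$. The other two have limits by dominated convergence.

\emph{Away from the diagonal.} The critical points of $\Phi$ on $\mathcal M$ are the quadruples with four equal velocities. The kernel of the Hessian of $\Phi$ at such a point consists of the vectors $(z_1,\dots,z_4)$ with
\begin{equation}
z_1-z_2+z_3-z_4=0,\qquad H_1z_1=H_2z_2=H_3z_3=H_4z_4 .
\end{equation}
We claim that off the diagonal this kernel has dimension at most $d$. There are three cases.
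\begin{itemize}
\item Suppose $y_1\ne y_2$ and $y_3\ne y_4$. By (R2), the map $(z_1,z_2)\mapsto H_1z_1-H_2z_2$ is onto $\mathbb R^d$, so $(z_1,z_2)$ lies in a space of dimension $d$. If $z_1=z_2=0$, then $z_3=z_4\in\ker H_3\cap\ker H_4=\{0\}$.
\item The case $y_1\ne y_4$ and $y_2\ne y_3$ is symmetric.
\item Otherwise three of the points coincide, and the fourth is a different point over the same $k$. By (R2) all the $H_j$ are invertible, so $z_1$ determines the other $z_j$.
\end{itemize}

Now cut the integral $Q-Q_0$ into finitely many small pieces. Pieces without critical points decay rapidly. On each other piece, the claim provides $2d$ coordinates in which the Hessian is nondegenerate. Stationary phase in these coordinates leaves
\begin{equation}
t^{-d}\int G(z)\,e^{it\tilde\Phi(z)}dz+O(t^{-d-1}),
\end{equation}
where $z$ ranges over a ball in $\mathbb R^d$ and the partial critical value $\tilde\Phi$ is analytic.

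If $\tilde\Phi$ is not constant, its gradient is nonzero almost everywhere, and the integral tends to zero by the Riemann--Lebesgue lemma. If $\tilde\Phi$ is constant, the integral is a multiple of $e^{it\tilde\Phi}$, and $\Phi$ has a $d$-dimensional critical manifold. That manifold is a resonance unless $\tilde\Phi\in2\pi\mathbb Z$. This proves (i).

\emph{A pointwise bound.} For (ii) we need
\begin{equation}
\sup_x\|u(x,t)\|\le Ct^{-d/4}.
\label{sup}
\end{equation}
By a partition of unity, it suffices to treat an amplitude $\Psi$ supported in a ball of diameter less than $r_0/2$. Then $F(p)=\sum_x\|u\|^2e^{-ip\cdot x}$ is supported in $|p|<r_0/2$ modulo $2\pi$. Expanding $|F|^2$ gives
\begin{equation}
\int_{S^{d-1}}|F(r\xi)|^2d\xi=\Big(\frac{2\pi}{tr}\Big)^dS(r,tr)\le C(tr)^{-d}.
\end{equation}
By the Cauchy--Schwarz inequality on the sphere,
\begin{equation}
\|u(x,t)\|^2\le\int|F|\,dp\le C\int_0^{r_0}r^{d-1}(tr)^{-d/2}dr\le Ct^{-d/2},
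\end{equation}
which is (\ref{sup}).

\emph{The crossover.} We have $\psi(x,t)=\lambda_0^t\sin\epsilon\,h(x)+u(x,t)$, where $u=\cos\epsilon\,u_\parallel+\sin\epsilon\,u_\perp$. The function $h$ decays faster than any power, because $\Pi_0$ is smooth. Part (i) and the assumption $A>0$ give $\|u_\perp\|_{\ell^4}\le C\|u_\parallel\|_{\ell^4}$. The triangle inequality then yields $\sum_x\|u\|^4=Q_\parallel[1+O(|\epsilon|)]$. Expanding the fourth power of $\|\psi\|$, we find
\begin{equation}
\frac1{\PR}=N\,[1+O(|\epsilon|)]+O\Big(\sum_x\big[|\epsilon|^3\|h\|^3\|u\|+|\epsilon|\,\|h\|\,\|u\|^3\big]\Big),\qquad N=Q_\parallel+\Lambda\epsilon^4 .
\label{cross}
\end{equation}
Now $|\epsilon|\le CN^{1/4}$, while (\ref{sup}) and (\ref{Q}) give $\|u\|\le CN^{1/4}(\ln t)^{-1/4}$. The last term of (\ref{cross}) is therefore $O(N(\ln t)^{-1/4})$. Since $Q_\parallel=(a\tilde t)^{-1}[1+o(1/\ln t)]$, this proves (\ref{gd}). \hfill$\square$

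\subsection*{3. Proof of Theorem \ref{t2}}

By (\ref{init}), the trapped part of the state is $-\sin\epsilon\,h_+$, where $h_+=\Pi_0\sigma^+$. From (\ref{overlaps}),
\begin{equation}
\hat h_+(k)=\frac1{c^2}\Big(\frac{s(1+e^{ik})}{2\sqrt2},\ \frac{\rho(1+\cos k)}2,\ \frac{s(1+e^{-ik})}{2\sqrt2}\Big)^T .
\end{equation}
With $\alpha=(1-s)/(1+s)$ we have $c^{-2}=s^{-1}\sum_x(-\alpha)^{|x|}e^{-ikx}$. Hence
\begin{equation}
h_+(0)=\frac{\ket{\sigma^+}}{1+s},\qquad\|h_+(x)\|^2=\frac{2s^2\alpha^{2|x|-2}}{(1+s)^4}\quad(x\ne0),
\label{h}
\end{equation}
which is the trapping profile of \cite{stefanak2014}. Summing the squares of these probabilities, with $1-\alpha^4=8s(1+s^2)/(1+s)^4$, gives (\ref{Lambda}).

For $|x|\le\rho t/2$ the stationary points in (\ref{u}) are uniformly nondegenerate. There we have $\|u\|\le Ct^{-1/2}\le CN^{1/4}t^{-1/4}$, with $N$ as in (\ref{cross}). For larger $|x|$, the profile $h_+$ is exponentially small in $t$. The last term of (\ref{cross}) is thus $O(Nt^{-1/4})$. Together with Theorem \ref{t1}, this proves (ii).

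For (i), take $x=0$ in (\ref{u}) with the coin state $\sigma^-$. The stationary points are $k=\pm\pi$, where $\beta=\pm\arcsin\rho$ and $\Omega''=\mp\rho/(2s)$. At these points $e(\pm\pi)=(\ket S\pm i\ket\phi)/\sqrt2$ and $e^{i\beta}=s\pm i\rho$, so $\Psi(\pm\pi)=(\ket{\sigma^-}\mp i\ket{\sigma^+})/2$. Stationary phase gives
\begin{equation}
u_\parallel(0,t)=\sqrt{\frac s{\pi\rho t}}\,\big(\cos\vartheta_t\ket{\sigma^-}-\sin\vartheta_t\ket{\sigma^+}\big)+O(t^{-3/2}).
\end{equation}
The spreading part of $-\sin\epsilon\ket{\sigma^+}$ contributes $O(|\epsilon|t^{-1/2})$ at the origin. For bounded $\eta=\epsilon t^{1/2}$, equation (\ref{h}) therefore yields
\begin{equation}
\sqrt t\,\psi(0,t)=\sqrt{\frac s{\pi\rho}}\cos\vartheta_t\ket{\sigma^-}-\Big(\frac\eta{1+s}+\sqrt{\frac s{\pi\rho}}\sin\vartheta_t\Big)\ket{\sigma^+}+O(t^{-1/2}).
\end{equation}
Taking the squared norm proves (\ref{SP}). \hfill$\square$

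\subsection*{4. Proof of Theorem \ref{t4}}

For a simple walk, let $X$ be the set of pairs $(k,\lambda)$ with $\lambda$ an eigenvalue of $U(k)$. The bands are analytic. Nearby walks are also simple, their coverings can be identified with $X$, and $\omega$ depends continuously on $U$ in the $C^3$ norm. We must show that (R1) and (R2) on all of $X$ are open and dense conditions. Note that (R1) on all of $X$ excludes flat bands.

\emph{Openness.} Condition (R1) and the second part of (R2) are open by compactness. So is the first part of (R2) outside any neighborhood of the diagonal of $X\times X$.

Near the diagonal, that part follows from (R1), uniformly in a $C^3$ neighborhood of $\omega$. If it did not, there would be $\omega^{(j)}\to\omega$ and points $y_j\ne y_j'$ tending to a common limit $y$, with equal velocities and a common unit null vector $\xi_j$ of the two Hessians. Pass to a subsequence along which $\xi_j\to\xi$ and $(y_j'-y_j)/|y_j'-y_j|\to\zeta$. Then $H(y)\xi=0$. The difference quotients of $v$ give $H(y)\zeta=0$, and those of $H\xi_j$ give $(\zeta\cdot\nabla)H(y)\xi=0$. Since third derivatives are symmetric, this contradicts (R1).

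\emph{Density among smooth dispersions.} We perturb $\omega$ to $\omega+f$, where $f$ is smooth and $\sum_{y\text{ over }k}f(y)=0$ for every $k$. Regularity means that $0$ is a regular value of three maps:
\begin{equation}
\Gamma_1=H(y)\xi,\qquad\Gamma_2=v(y)-v(y'),\qquad\Gamma_3=\big(v(y)-v(y'),\,H(y)\xi\big).
\end{equation}
Here $|\xi|=1$ and $y\ne y'$, and $\Gamma_3$ is restricted to $k(y)=k(y')$. The domain of $\Gamma_3$ has dimension $2d-1$, so its regular values are the values it omits.

At any given point, each $\Gamma_j$ can be shifted in any direction by an admissible $f$. To see this, take a cut-off quadratic polynomial near $y$ and its negative on another sheet. On a compact domain, finitely many such functions therefore make $\Gamma_j$ a submersion in the perturbation parameters. The parametric transversality theorem \cite{gp} then gives arbitrarily small $f$ for which $0$ is a regular value.

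Apply this first to $\Gamma_1$ and $\Gamma_3$, whose domains are compact. By the openness argument, (R2) now holds stably near the diagonal. A second, smaller perturbation treats $\Gamma_2$ on the remaining compact set.

\emph{Restoring finite range.} The matrix $Y(k)=\sum_{y\text{ over }k}f(y)\Pi(y)$ is smooth, Hermitian and traceless, and $Ue^{-iY}$ has dispersion $\omega+f$. Approximate $Y$ in $C^3$ by a traceless Hermitian trigonometric polynomial.

The matrices $\ket{\varphi}\bra{\varphi'}$ with $\varphi,\varphi'$ orthonormal span all traceless matrices. The polynomial is therefore a finite real combination of terms
\begin{equation}
E(k)=e^{ij\cdot k}\ket\varphi\bra{\varphi'}+e^{-ij\cdot k}\ket{\varphi'}\bra\varphi,\qquad j\in\mathbb Z^d .
\end{equation}
Since $E^3=E$, the gate $e^{-i\tau E}=1-i\sin\tau\,E+(\cos\tau-1)E^2$ has finite range, and its determinant is one. By the Lie product formula in the Banach algebra of $C^3$ matrix functions, finite products of these gates approximate $e^{-iY}$. By openness, the resulting finite-range walks are eventually regular.

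\emph{The case $d\le2$.} The unitary matrices with a repeated eigenvalue form a finite union of submanifolds of codimension at least three \cite{vnw}. The map $(V,k)\mapsto VU(k)$, with $V$ a constant unitary, is a submersion. Parametric transversality shows that, for $d\le2$ and almost every $V$, the walk $VU(k)$ is simple. Simple walks are therefore dense, and they are clearly open.

\emph{Positivity of $A$.} Let $y_0$ maximize $|v|$ on $X$. The map $v$ is not open at $y_0$, so $\det H(y_0)=0$. Hence $A>0$ for every coin state at the origin that lies outside $\ker\Pi(y_0)$. \hfill$\square$

\end{document}
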